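\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{notation}[theo]{Notation}
\newtheorem{remark}[theo]{Remark}
\newtheorem{ex}[theo]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\ul}{\underline}
\newcommand{\ux}{\underline{x}}
\newcommand{\ui}{\underline{i}}
\newcommand{\un}{\underline{n}}
\newcommand{\ut}{\underline{t}}
\newcommand{\uz}{\underline{z}}
\newcommand{\ua}{\underline{\alpha}}
\newcommand{\ub}{\underline{\beta}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Area}{Area}

\title[About universal formulas for algebraic series]{About universal formulas for algebraic series in several variables.}
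\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hickel and Matusinski proved that a vanishing polynomial of an algebraic series in $r$ variables, of degrees at most $d_x$ and $d_y$, is given by one of finitely many universal polynomial formulas in the coefficients of order at most $2d_xd_y$. Their bound on the number of formulas is exponential. We show that the least possible number is exactly $d_x+d_y-1$, we give such formulas explicitly, and we show that the order $2d_xd_y$ is optimal. If the polynomial must have a prescribed support with $s$ elements, as in their theorem, then $s-1$ formulas suffice and $s-2$ may be needed. We also obtain formulas whose degree does not depend on $r$.
\end{abstract}

\maketitle

\section{Introduction.}
Let $K$ be a field and $\ux=(x_1,\ldots,x_r)$ a tuple of $r\geq2$ indeterminates. Consider a series $y_0=\sum c_{\un}\ux^{\un}\in K[[\ux]]$ without constant term, which is a root of a nonzero polynomial of degree at most $d_x$ in $\ux$ and $d_y$ in $y$. One wants to compute a vanishing polynomial of $y_0$ from the $c_{\un}$ by formulas which do not depend on $y_0$. Building on a remark of Wilczynski \cite{Wil} and on their work in one variable \cite{HM17}, Hickel and Matusinski proved the following \cite[Theorem 3.5]{HM19}.

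\begin{theorem*}[Hickel--Matusinski]
Let $\cS$ be a set of nonconstant monomials $\ux^{\ui}y^j$ with $|\ui|\leq d_x$ and $j\leq d_y$. There are finitely many expressions $\sum_{\cS}a_{\ui,j}\ux^{\ui}y^j$, where the $a_{\ui,j}$ are homogeneous integer polynomials in the $c_{\un}$ with $|\un|\leq2d_xd_y$, with the following property. If $y_0$ is a root of a nonzero polynomial with support in $\cS$, and $c_{(0,\ldots,0,1)}\neq0$, then one of them is such a polynomial. For $j\geq1$, the degree of $a_{\ui,j}$ is less than $\frac12d_y(d_y+1)\binom{d_x+r}{r}$.
\end{theorem*}

Set $s:=|\cS|$, and let $f$ be the number of monomials of $\cS$ which involve $y$. The number of formulas is bounded in \cite[Remark 3.8]{HM19} by
\[
f+\sum_{t\geq1}\binom{f-1}{t}\binom{D}{t},\qquad D=\binom{2d_xd_y+r}{r}-(s-f).
\]
When all monomials are allowed, this is at least $2^{f-1}$. Since then, the method has been extended to series algebraic over $K[[\ux]]$ \cite{HM23}, and Aroca, Decaup and Rond \cite{ADR} have computed the dimension of the set of algebraic series of bounded degrees in one variable. We know of no better bound on the number or the degree of the formulas, and of no lower bound. We answer the following three questions, without the hypothesis $c_{(0,\ldots,0,1)}\neq0$.

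\smallskip
\noindent$\bullet$ \textbf{How many formulas are needed to obtain a vanishing polynomial?} Over an infinite field the answer is exactly
\[
d_x+d_y-1,
\]
whatever $r$ is (Theorems \ref{theo:explicit} and \ref{theo:sharp}). Our formulas are explicit, have integer coefficients and hold over any field. They use the $c_{\un}$ with $|\un|\leq2d_xd_y$, and their degree is $O(d_xd_y^2)$. They give the minimal polynomial of $y_0$ multiplied by an element of $K[\ux]$.

\smallskip
\noindent$\bullet$ \textbf{How many are needed if its support is prescribed?} This is the setting of the theorem above. Here $s-1$ formulas suffice. With the degree bound of Hickel and Matusinski, $s(1+\log s)$ suffice over an infinite field. When all monomials are allowed, $s(3+2\log d_y)$ suffice, and $\binom{d_x+r}{r}$ can moreover be replaced by $\binom{d_x+3}{3}$ (Theorem \ref{theo:support}). Conversely, over an algebraically closed field, some supports of each size $s\geq4$ need $s-2$ formulas. When all monomials are allowed and $d_x\geq2$, at least $s/4$ are needed, and $(1-o(1))s$ as $r\to\infty$ (Theorem \ref{theo:lower} and Remark \ref{rem:ratio}).

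\smallskip
\noindent$\bullet$ \textbf{Up to which order must the series be known?} The order $2d_xd_y$ is optimal for all $d_x,d_y$ (Theorem \ref{theo:sharp}). For a given support it can be replaced by twice the area of a polygon (Lemma \ref{lem:depth}).

\smallskip
For instance, for $r=d_x=d_y=2$ the earlier bound exceeds $4\cdot10^{10}$, whereas $3$ formulas suffice, and $16$ if the support is prescribed. Section \ref{sec:coro} contains the consequences for iterated Puiseux series and for the rational parametrization of the coefficients. We do not decide between $s-2$ and $s-1$. We also do not know whether our degree bounds are optimal, nor whether the logarithmic factors which accompany them are necessary.

Several of our tools are classical. The Wilczynski matrices and the resultant estimate are those of \cite{HM17,HM19}. Treating homogeneous components as coefficients of a series in one variable is the idea of Cuyt's Pad\'e approximants \cite{Cuy}. Separating minors by powers of a variable goes back to Mulmuley \cite{Mul}; see \cite{DGL} for the resulting Cramer formulas. The proof of the bound $s-1$ follows Kronecker's argument on the number of equations of a variety \cite{Kro}. Restriction to a plane followed by lifting is standard in polynomial factorization \cite{Kal}.

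\section{Preliminaries}
We write $\ord$ for the order of a series with respect to the total degree, and $B_a:=\binom{a+r}{r}$. A polynomial has \emph{degrees $(a,b)$} if it has degree $b$ in $y$ and total degree $a$ in the other variables. Throughout, $d_x,d_y\geq1$.

\begin{notation}
A \emph{support} is a finite set $\cS$ of monomials $\ux^{\ui}y^j\neq1$. We denote its span by $K^{\cS}$ and its cardinality by $s$. The \emph{full support} $\cS_{a,b}$ is given by $|\ui|\leq a$, $j\leq b$; it has $(b+1)B_a-1$ elements. For a series $y_0$ we set
\[
\kappa(y_0):=\dim\{P\in K^{\cS}\mid P(\ux,y_0)=0\}.
\]
We denote by $\cA_{\cS}$ the set of nonzero $y_0\in K[[\ux]]$ without constant term such that $\kappa(y_0)\geq1$, and we write $\cA_{a,b}$ when $\cS=\cS_{a,b}$. We call $y_0$ \emph{normalized} if $c_{(0,\ldots,0,1)}\neq0$.
\end{notation}

\begin{defi}
A \textbf{formula of depth $N$} is a polynomial $\Phi\in K[\ul C,\ux,y]$, where $\ul C=(C_{\un})_{1\leq|\un|\leq N}$ are indeterminates. Its \textbf{weight} is its total degree in $(\ul C,y)$, and it is \textbf{homogeneous} if it is homogeneous in these variables. It \textbf{has support in $\cS$} if $\Phi=\sum_{\cS}a_{\ui,j}(\ul C)\ux^{\ui}y^j$. Substituting $c_{\un}$ for $C_{\un}$ gives $\Phi[y_0]\in K[\ux,y]$. We say that $\Phi$ \textbf{reconstructs} $y_0$ if $\Phi[y_0]$ is nonzero and vanishes at $y_0$. A finite set of formulas is a \textbf{complete system} for a set of series if each of these series is reconstructed by one of the formulas.
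\end{defi}

If $\Phi$ is homogeneous of weight $\delta$, then $a_{\ui,j}$ is homogeneous of degree $\delta-j$. So all the degree bounds of \cite[Theorem 3.5]{HM19} hold as soon as $\delta\leq\frac12d_y(d_y+1)B_{d_x}$. Once $N$ is fixed, we set $Y(\ux):=\sum_{1\leq|\un|\leq N}C_{\un}\ux^{\un}$.

\begin{notation}\label{nota:cramer}
Let $A$ be a matrix whose columns are indexed by monomials. We identify polynomials with their coefficient vectors. For a set $I$ of $\rho$ rows and a set $J$ of $\rho+1$ columns, the \emph{Cramer determinant} $[I|J]$ of order $\rho$ is the determinant of $A_{I,J}$ bordered by a last row consisting of the monomials of $J$. The entries of $A\cdot[I|J]$ are zero or, up to sign, minors of order $\rho+1$. So, over a field, $[I|J]\in\ker A$ if $A$ has rank at most $\rho$. If the rank equals $\rho$, the $[I|J]$ span $\ker A$ by Cramer's rule. Also, $[I|J]\neq0$ if and only if $A_{I,J}$ has rank $\rho$.
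\end{notation}

The first lemma is the argument of \cite[Lemma 3.6]{HM19}.

\begin{lemma}\label{lem:res}
Let $L$ be a field, $\ut$ a tuple of variables, and $\eta\in L[[\ut]]$ a root of an irreducible $p\in L[\ut,y]$ of degrees $(a,b)$. If $Q$ has degrees at most $(a',b')$ and is not a multiple of $p$, then $\ord Q(\ut,\eta)\leq ab'+a'b$.
\end{lemma}
\begin{proof}
The resultant of $p$ and $Q$ in $y$ is nonzero and has degree at most $ab'+a'b$. It lies in the ideal $(p,Q)$, so $Q(\ut,\eta)$ divides it in $L[[\ut]]$.
\end{proof}

In particular $p$ divides every polynomial vanishing at $\eta$. We call it the \emph{minimal polynomial} of $\eta$; it is defined up to a scalar.

\begin{lemma}\label{lem:irr}
Let $P\in K[\ux,y]$ be irreducible with $\deg_yP\geq1$.
\begin{enumerate}
\item[(i)] $P(t\ux,y)=t^ep$, where $p$ is irreducible in $K[\ux,t,y]$ and in $K(\ux)[t,y]$.
\item[(ii)] Let $\ul\xi,\ul\xi'$ be $r$-tuples of indeterminates and $L$ a purely transcendental extension of $K(\ul\xi,\ul\xi')$. Then $P(t_1\ul\xi+t_2\ul\xi',y)$ is irreducible in $L[t_1,t_2,y]$.
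\end{enumerate}
\end{lemma}
\begin{proof}
The substitution $\ux\mapsto t\ux$ is an automorphism of $K[\ux,t^{\pm1},y]$, so $P(t\ux,y)$ is irreducible up to a power of $t$. Likewise, using $\ul\xi\mapsto t_1\ul\xi+t_2\ul\xi'$, the second polynomial is irreducible in $K[\ul\xi,\ul\xi',t_1,t_2,y]$ up to a power of $t_1$, and it does not vanish for $t_1=0$. We conclude by Gauss's lemma.
\end{proof}

Given a support $\cS$, let $\Delta\subset\mathbb{R}^2$ be the convex hull of $(0,0)$ and of the points $(|\ui|,j)$ with $\ux^{\ui}y^j\in\cS$. We set $N_{\cS}:=2\Area(\Delta)$. If $\cS\subseteq\cS_{d_x,d_y}$, then $N_{\cS}\leq2d_xd_y$, with equality for the full support.

We use Kushnirenko's theorem: over an algebraically closed field, two Laurent polynomials in two variables with exponents in a lattice polygon $\Delta$ have at most $2\Area(\Delta)$ isolated common zeros in the torus, counted with multiplicities (\cite{Kou}; see \cite{Mon} for arbitrary characteristic).

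\begin{lemma}\label{lem:depth}
Let $y_0\in\cA_{\cS}$. Then $\ord y_0\leq N_{\cS}$. If $Q\in K^{\cS}$ and $Q(\ux,y_0)\neq0$, then $\ord Q(\ux,y_0)\leq N_{\cS}$.
\end{lemma}
\begin{proof}
Let $P\in K^{\cS}\setminus\{0\}$ vanish at $y_0$, and $k:=\ord y_0$. The terms of lowest order in $P(\ux,y_0)$ cancel, so $|\ui|+kj=|\ui'|+kj'$ for two monomials of $\cS$ with $j>j'$. Twice the area of the triangle with vertices $(0,0)$, $(|\ui|,j)$, $(|\ui'|,j')$ is $(j-j')(|\ui|+kj)\geq k$. This gives the first claim.

Let $L$ be the algebraic closure of $K(\ux)$, $\eta:=y_0(t\ux)\in L[[t]]$ and $q:=Q(t\ux,y)$. Let $p\in L[t,y]$ be an irreducible factor of $P(t\ux,y)$ vanishing at $\eta$. Newton polygons add under products, so a monomial multiple of $p$ has its exponents in $\Delta$. On the smooth projective model of the curve $p=0$, the function $q$ has a zero of order $e:=\ord Q(\ux,y_0)\geq1$ at the place defined by $\eta$. So it has degree at least $e$. Since $\eta\neq0$, for general $\varepsilon\in L$ all the zeros of $q-\varepsilon$ lie over smooth points of the curve in the torus. Kushnirenko's theorem for the system $p=q-\varepsilon=0$ gives $e\leq N_{\cS}$.
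\end{proof}

\section{Reconstruction by $d_x+d_y-1$ explicit formulas.}
In this section $K$ is arbitrary and $N=2d_xd_y$.

\begin{defi}
For $0\leq a\leq d_x$ and $0\leq b\leq d_y$, let $H_{a,b}$ be the matrix with rows $k=0,\ldots,N$ and columns $t^iy^j$, $i\leq a$, $j\leq b$, whose entries are the coefficients of $t^k$ in $t^iY(t\ux)^j$. Let $J$ be its set of columns. We set
\[
D_{a,b}:=\sum_{|I|=|J|}\det\,(H_{a,b})_{I,J},\qquad W_{a,b}:=\sum_{|I|=|J|-1}[I|J]\Big|_{t=1},
\]
and
\begin{equation}\label{equ:Phi}
\Phi_\sigma:=\sum_{\substack{a+b=\sigma\\ 1\leq a\leq d_x,\ 1\leq b\leq d_y}}D_{a-1,d_y}\,D_{d_x,b-1}\,W_{a,b},\qquad \sigma=2,\ldots,d_x+d_y.
\end{equation}
\end{defi}

\begin{theo}\label{theo:explicit}
The $d_x+d_y-1$ formulas $\Phi_\sigma$ have integer coefficients, depth $2d_xd_y$ and weight at most $\frac12d_y(d_y+1)(3d_x+2)$. They form a complete system for $\cA_{d_x,d_y}$. More precisely, for $y_0\in\cA_{d_x,d_y}$ the polynomials $\Phi_\sigma[y_0]$ are not all zero, and the last nonzero one is the minimal polynomial of $y_0$ multiplied by an element of $K[\ux]$.
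\end{theo}
\begin{proof}
The column $t^iy^j$ has degree $j$ in $\ul C$. So $D_{a,b}$ and $W_{a,b}$ have weight at most $\frac12(a+1)b(b+1)$, which gives the bound on the weight.

Let $P$ be the minimal polynomial of $y_0$, and write $P(t\ux,y)=t^ep$ as in Lemma \ref{lem:irr}. Then $p\in K(\ux)[t,y]$ is the minimal polynomial of $\eta:=y_0(t\ux)$. Let $(a,b)\leq(d_x,d_y)$ be its degrees in $t$ and $y$. We have $b\geq1$. We also have $a\geq1$: otherwise, setting $t=0$ shows that $y$ divides $p$, so that $\eta=0$. By Lemma \ref{lem:res}, the kernel of $H_{a',b'}[y_0]$ over $K(\ux)$ consists of the multiples of $p$ of degrees at most $(a',b')$.

We use two observations. First, the entry of $H_{a',b'}[y_0]$ in row $k$ and column $t^iy^j$ is zero or a form of degree $k-i$ in $\ux$. Second, among the sets $I$ indexing a basis of the row space of a matrix, exactly one minimizes $\|I\|:=\sum_{k\in I}k$. Indeed, if $k_1<k_2<\cdots$ are the rows which are not in the span of the preceding ones, any basis $k_1'<k_2'<\cdots$ satisfies $k_l'\geq k_l$ for all $l$.

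In $D_{a',b'}[y_0]$, the term indexed by $I$ is zero or a form whose degree differs from $\|I\|$ by a constant. If the columns are independent, there is thus a unique nonzero term of least degree. Hence
\begin{equation}\label{equ:D}
D_{a',b'}[y_0]=0\iff a'\geq a\ \text{ and }\ b'\geq b.
\end{equation}

The kernel of $H_{a,b}[y_0]$ is spanned by $p$. So $[I|J]$ takes the value $\varphi_I\,p$, where $\varphi_I\in K[\ux]$ by Gauss's lemma, and $\varphi_I\neq0$ exactly when $I$ is a row basis. Let $\Sigma$ be the sum of the exponents of $t$ over all columns. The coefficient of $t^iy^j$ is a form of degree $\|I\|-\Sigma+i$ in $[I|J]$, and a form of degree $e+i$ in $p$. So $\varphi_I$ is a form of degree $\|I\|-\Sigma-e$. As before, we obtain
\begin{equation}\label{equ:W}
W_{a,b}[y_0]=\varphi\,P,\qquad\varphi\in K[\ux]\setminus\{0\}.
\end{equation}

By (\ref{equ:D}), the product $D_{a'-1,d_y}D_{d_x,b'-1}$ is nonzero at $y_0$ if and only if $a'\leq a$ and $b'\leq b$. So $\Phi_\sigma[y_0]=0$ for $\sigma>a+b$. In $\Phi_{a+b}[y_0]$ only the term $(a,b)$ remains, and we conclude by (\ref{equ:W}).
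\end{proof}

The degree of $\Phi_\sigma$ in $\ux$ is at most $3N(d_x+1)(d_y+1)$. Since $Y[y_0]\neq0$, one can also make $\Phi_\sigma$ homogeneous, within the same bound on the weight, by multiplying the terms of (\ref{equ:Phi}) by powers of $Y$.

\begin{ex}
Let $d_x=d_y=1$, and let $Y_1,Y_2$ be the linear and quadratic parts of $Y$. The only formula is $\Phi_2=\pm(Y_1+Y_2)\left(Y_1^2+(Y_2-Y_1)y\right)$. For $y_0=\ell/(1-\ell')$, with $\ell,\ell'$ linear forms, its value is $\pm\ell^2(1+\ell')\left(\ell-(1-\ell')y\right)$.
\end{ex}

\section{Reconstruction with a prescribed support.}
We set $r':=\min\{r,3\}$ and $\delta(a,b):=\frac12b(b+1)\binom{a+r'}{r'}$.

\begin{theo}\label{theo:support}
Let $\cS$ be a support with $s$ elements. In each of the following cases, $\cA_{\cS}$ has a complete system of homogeneous formulas of depth $N_{\cS}$ and with support in $\cS$, consisting of at most:
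\begin{enumerate}
\item[(i)] $s-1$ formulas with integer coefficients, for any field $K$;
\item[(ii)] $s(1+\log s)$ formulas of weight $\sum_{\cS}j$, if $K$ is infinite;
\item[(iii)] $s(3+2\log d_y)$ formulas of weight $\delta(d_x,d_y)\leq\frac12d_y(d_y+1)\binom{d_x+3}{3}$, if $K$ is infinite and $\cS=\cS_{d_x,d_y}$.
\end{enumerate}
In (i), the first formula which is nonzero at $y_0$ reconstructs $y_0$. In (ii) and (iii), the coefficients can be taken in $\Z$ if $K$ has characteristic zero.
\end{theo}

We may assume that $\cA_{\cS}\neq\emptyset$, and we set $N:=N_{\cS}$. Let $M$ be the Wilczynski matrix: its rows are the $\un$ with $|\un|\leq N$, its columns are the monomials $\ux^{\ui}y^j\in\cS$, and its entries are the coefficients of $\ux^{\un}$ in $\ux^{\ui}Y^j$. By Lemma \ref{lem:depth},
\begin{equation}\label{equ:ker}
\ker M[y_0]=\{P\in K^{\cS}\mid P(\ux,y_0)=0\}\qquad\text{for }y_0\in\cA_{\cS}.
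\end{equation}
A Cramer determinant $[I|J]$ of $M$ is a homogeneous formula of weight $\sum_Jj$.

Let $K_0$ be the prime field of $K$, and $\KK$ an uncountable algebraically closed extension of $K$. Let $\mathbb{P}$ be the projective space over $\KK$ with coordinates $\ul C$. Every $y_0\in\cA_{\cS}$ defines a point of $\mathbb{P}$, because $\ord y_0\leq N$. We need three lemmas. The first extends the dimension bound of \cite{ADR}.

\begin{lemma}\label{lem:dim}
For $\kappa\geq1$ there is a closed set $X_\kappa(\cS)\subseteq\mathbb{P}$, defined over $K_0$, of dimension less than $s-\kappa$, which contains the points defined by the $y_0\in\cA_{\cS}$ with $\kappa(y_0)\geq\kappa$, and on which $M$ has rank at most $s-\kappa$. This holds for any depth $N\geq N_{\cS}$.
\end{lemma}
\begin{proof}
Let $E$ be the set of all series in $\KK[[\ux]]$ without constant term such that $\kappa(y_0)\geq\kappa$. It is defined by the vanishing of the minors of order $s-\kappa+1$ of the untruncated Wilczynski matrix. Let $\mathfrak{J}$ be the ideal of $E$ in $R:=K_0[C_{\un}:\un\neq\ul0]$. It is homogeneous, since $E$ is stable under scalar multiplication. Let $X_\kappa(\cS)$ be the zero set of $\mathfrak{J}_N:=\mathfrak{J}\cap K_0[\ul C]$. Only the bound on its dimension needs a proof.

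The map $K_0[\ul C]/\mathfrak{J}_N\to R/\mathfrak{J}$ is injective. So any prime $\mathfrak{p}$ minimal over $\mathfrak{J}_N$ is the contraction of a prime $\mathfrak{P}\supseteq\mathfrak{J}$. The countable domain $R/\mathfrak{P}$ embeds in $\KK$, and the images of the $C_{\un}$ are the coefficients of some $y_0\in E$. This series has a vanishing polynomial in $\KK^{\cS}$ with one coefficient equal to $1$ and $\kappa-1$ others equal to $0$. The coefficients of that polynomial generate a field $F$ of transcendence degree at most $s-\kappa$. The orbit of $y_0$ under $\mathrm{Aut}(\KK/F)$ is finite, so each $c_{\un}$ is algebraic over $F$. Hence $\dim K_0[\ul C]/\mathfrak{p}\leq s-\kappa$, and the projective dimension is one less.
\end{proof}

\begin{lemma}\label{lem:generic}
Let $K$ be infinite, $Z\subseteq\mathbb{P}$ locally closed, and $\cE$ a finite set of homogeneous formulas of the same weight. Suppose that their values at each point of $Z$ span a space of dimension at least $\kappa$. If $l\kappa>\dim Z$, then some $l$ linear combinations of $\cE$ over $K$ have no common zero on $Z$. In characteristic zero they can be taken over $\Z$.
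\end{lemma}
\begin{proof}
The $l$-tuples of combinations form an affine space of dimension $l|\cE|$. Those which vanish at a given point of $Z$ form a subspace of codimension at least $l\kappa$. So the incidence variety has dimension less than $l|\cE|$, and its projection to the affine space is not dense. But the points with coordinates in $K$, or in $\Z$ in characteristic zero, are dense.
\end{proof}

The third lemma removes the dependence of the weight on $r$. Along a generic plane the linear system becomes block triangular, with at most $d_x+1$ different diagonal blocks, and each of them needs to be inverted only once.

\begin{lemma}\label{lem:lift}
Let $1\leq a\leq d_x$, $1\leq b\leq d_y$ and $N=2d_xd_y$. There is a finite set $\cE_{a,b}$ of homogeneous formulas with integer coefficients, of depth $N$ and weight $\delta(a,b)$, with support in $\cS_{a,b}$, with the following property over any field $K$. If the minimal polynomial $P$ of $y_0\in\cA_{a,b}$ has degrees $(a,b)$, then $\Phi[y_0]\in KP$ for all $\Phi\in\cE_{a,b}$, and $\Phi[y_0]\neq0$ for at least one of them.
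\end{lemma}
\begin{proof}
\emph{Construction.} Let $g$ be an $r\times r$ matrix of indeterminates. Write $\ux=g\cdot(\ut,\uz)$ with $\ut=(t_1,t_2)$ and $\uz=(z_1,\ldots,z_{r-2})$. Set $\ell:=a$ if $r\geq3$ and $\ell:=0$ if $r=2$. For $0\leq h\leq\ell$, let $U_h$ be the space of polynomials in $(\ut,y)$ of degrees at most $(a-h,b)$, with its monomial basis. For a polynomial $Q(\ut,y)$, let $E_{\ul\gamma}(Q)$ be the coefficient of $\uz^{\ul\gamma}$ in $Q\bigl(\ut,Y(g\cdot(\ut,\uz))\bigr)$.

Let $\pi_h$ be a matrix of new indeterminates, applied to the coefficients of order at most $N-h$ of a series in $\ut$. It has $\dim U_h$ rows if $h\geq1$, and $\dim U_0-1$ rows if $h=0$. Denote by $\ul\theta$ the entries of $g$ and of the $\pi_h$. Let $A_h$ be the matrix of $\pi_hE_{\ul0}$ on $U_h$, and $\Delta_h:=\det A_h$ for $h\geq1$. Let $F_{\ul0}\in U_0$ be the Cramer determinant formed with all rows and columns of $A_0$. For $1\leq h=|\ua|\leq\ell$, define $F_{\ua}\in U_h$ recursively, and then $F$, by
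\[
F_{\ua}:=-\mathrm{adj}(A_h)\sum_{\ub\leq\ua,\ \ub\neq\ua}\Delta_{|\ub|+1}\cdots\Delta_{h-1}\;\pi_hE_{\ua-\ub}(F_{\ub}),
\]
\[
F:=\sum_{|\ua|\leq\ell}\Delta_{|\ua|+1}\cdots\Delta_\ell\;\uz^{\ua}F_{\ua}.
\]
Here $\leq$ is the product order, and empty products equal $1$.

Set $\delta_h:=\frac12b(b+1)\binom{a-h+2}{2}$. Then $F_{\ul0}$ is homogeneous of weight $\delta_0$, and $\Delta_h$ of weight $\delta_h$. By induction $F_{\ua}$ has weight $\delta_0+\cdots+\delta_{|\ua|}$. So $F$ has weight $\delta_0+\cdots+\delta_\ell=\delta(a,b)$. Since $F$ has degree at most $a$ in $(\ut,\uz)$,
\[
\hat F:=(\det g)^aF(g^{-1}\ux,y)\in\Z[\ul\theta,\ul C,\ux,y].
\]
Let $\cE_{a,b}$ consist of the coefficients of $\hat F$ as a polynomial in $\ul\theta$, from which we delete the terms free of $\ux$ and $y$.

\emph{Verification.} We evaluate at $y_0$ and work over $L:=K(\ul\theta)$. Write
\[
P(g\cdot(\ut,\uz),y)=\sum_{|\ua|\leq\ell}\uz^{\ua}P_{\ua},\qquad P_{\ua}\in U_{|\ua|}.
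\]
By Lemma \ref{lem:irr}, $P_{\ul0}$ is the minimal polynomial of $\eta:=y_0(g\cdot(\ut,\ul0))$, and it has degrees $(a,b)$. By Lemma \ref{lem:res}, if $Q\in U_h$ is not a multiple of $P_{\ul0}$, then
\[
\ord Q(\ut,\eta)\leq ab+(a-h)b\leq N-h.
\]
So $E_{\ul0}$, truncated at order $N-h$, is injective on $U_h$ for $h\geq1$, and has kernel $LP_{\ul0}$ on $U_0$. As the $\pi_h$ are generic, we get $\Delta_h\neq0$ and $F_{\ul0}=\varphi P_{\ul0}$ with $\varphi\in L^*$.

Taking the coefficient of $\uz^{\ua}$ in $P(\ux,y_0)=0$ and applying $\pi_h$, $h=|\ua|$, gives
\[
A_hP_{\ua}=-\sum_{\ub\leq\ua,\ \ub\neq\ua}\pi_hE_{\ua-\ub}(P_{\ub}).
\]
This involves only terms of total degree at most $N$ in $(\ut,\uz)$, so the truncation of $y_0$ does not affect it. By induction, $F_{\ua}=\varphi\Delta_1\cdots\Delta_hP_{\ua}$. Hence $\hat F[y_0]=\chi P$ with $\chi\in L^*$. Looking at a nonzero coefficient of $P$ shows that $\chi\in K[\ul\theta]$. Since $P$ has no constant term, the lemma follows by taking coefficients in $\ul\theta$.
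\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:support}]
(i) Set $Z_0:=X_1(\cS)$, so that $\dim Z_0\leq s-2$. Suppose that a nonempty closed set $Z_{l-1}\subseteq Z_0$ defined over $K_0$ has been constructed. Let $V_1,\ldots,V_m$ be its irreducible components over $K_0$, and $\rho_v<s$ the maximal rank of $M$ on $V_v$. Choose a Cramer determinant $\Psi_v$ of order $\rho_v$ which is not identically zero on $V_v$. Then $M\Psi_v=0$ on $V_v$. Choose a form $g_v\in K_0[\ul C]$ which vanishes on the other components but not on $V_v$. Multiplying $g_v$ by a power of a coordinate which does not vanish identically on $V_v$, we may assume that all the $g_v\Psi_v$ have the same weight. Set
\[
\Phi^{(l)}:=\sum_vg_v\Psi_v,\qquad Z_l:=\{c\in Z_{l-1}\mid\Phi^{(l)}[c]=0\}.
\]
On $V_v$ we have $\Phi^{(l)}=g_v\Psi_v$. So $M\Phi^{(l)}=0$ on $Z_{l-1}$, and $\dim Z_l<\dim Z_{l-1}$. We reach the empty set after at most $s-1$ steps. By (\ref{equ:ker}), the first $\Phi^{(l)}$ which is nonzero at $y_0$ reconstructs it. Clearing denominators gives integer coefficients.

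(ii) For $1\leq\kappa\leq s-1$, let $Z$ be the open subset of $X_\kappa(\cS)$ where $M$ has rank $s-\kappa$. It contains the $y_0\in\cA_{\cS}$ with $\kappa(y_0)=\kappa$. Let $\cE$ consist of the products $C_{\un}^e\,[I|J]$, where $[I|J]$ has order $s-\kappa$ and $e\geq0$ makes the weight equal to $\sum_{\cS}j$. At each point of $Z$ their values span $\ker M$. By Lemmas \ref{lem:dim} and \ref{lem:generic}, these series are reconstructed by $\lceil(s-\kappa)/\kappa\rceil\leq s/\kappa$ formulas. Summing over $\kappa$ gives the result.

(iii) Fix $1\leq a\leq d_x$ and $1\leq b\leq d_y$. Let $Z$ be the open subset of $X_1(\cS_{a,b})\subseteq\mathbb{P}$ where some formula of $\cE_{a,b}$ is nonzero. Then $\dim Z<s$, and $Z$ contains the series whose minimal polynomial has degrees $(a,b)$. Let $\cE$ consist of the products
\[
C_{\un}^e\,\ux^{\ui}y^j\,\Phi,\qquad\Phi\in\cE_{a,b},\quad|\ui|\leq d_x-a,\quad j\leq d_y-b,
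\]
where $e=\delta(d_x,d_y)-\delta(a,b)-j\geq0$. They have support in $\cS$, and at each point of $Z$ they span a space of dimension at least $\kappa_{a,b}:=(d_y-b+1)B_{d_x-a}$. At each of the series considered, their values vanish at that series. By Lemma \ref{lem:generic}, $\lceil s/\kappa_{a,b}\rceil$ formulas reconstruct these series. Finally $\sum_{h\geq0}1/B_h\leq\sum_{h\geq0}1/\binom{h+2}{2}=2$, so the total is at most
\[
d_xd_y+2s(1+\log d_y)\leq s(3+2\log d_y).\qedhere
\]
\end{proof}

\section{Optimality of the number of formulas and of the depth.}
If $P(\ul0,0)=0$ and the coefficient of $y$ in $P$ is nonzero, then $P$ has a unique root $y_P\in K[[\ux]]$ without constant term. When that coefficient is $1$, the coefficients of $y_P$ are polynomials in those of $P$. The lower bounds of this section make no assumption on the weight or the homogeneity of the formulas.

\begin{theo}\label{theo:sharp}
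Let $K$ be infinite.
\begin{enumerate}
\item[(i)] A complete system for $\cA_{d_x,d_y}$, of any depth, has at least $d_x+d_y-1$ formulas.
\item[(ii)] There is no complete system for $\cA_{d_x,d_y}$ of depth less than $2d_xd_y$.
\end{enumerate}
If $K$ is algebraically closed, both statements also hold for the set of normalized series in $\cA_{d_x,d_y}$.
\end{theo}
\begin{proof}
We write $x:=x_r$.

(i) For $1\leq a\leq d_x$ and $1\leq b\leq d_y$, let $\mathbb{A}_{a,b}$ be the affine space of polynomials
\[
P_{\ul u}=y-x+\sum_{i\leq a,\ j\leq b,\ i+j\geq2}u_{i,j}x^iy^j.
\]
Their roots $y_P$ are normalized. Since $K$ is infinite, some formula $\Phi_{a,b}$ of the system reconstructs $y_P$ for a Zariski dense set of $P\in\mathbb{A}_{a,b}$. Hence $\Phi_{a,b}[y_{P_{\ul u}}]$ vanishes at $y_{P_{\ul u}}$ when the $u_{i,j}$ are indeterminates. Now $P_{\ul u}$ is irreducible in $K[\ul u,\ux,y]$, since it has degree one in $\ul u$ and $y-x$ is coprime to $xy$. By Lemma \ref{lem:res} and Gauss's lemma, it divides $\Phi_{a,b}[y_{P_{\ul u}}]$ in this ring. Specializing, $P$ divides $\Phi_{a,b}[y_P]$ for \emph{every} $P\in\mathbb{A}_{a,b}$.

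Let $(a',b')\leq(a,b)$ be different from $(a,b)$, and $P\in\mathbb{A}_{a',b'}$. Then $\mathbb{A}_{a,b}$ contains all the $(1+\tau x)P$ or all the $(1+\tau y)P$, $\tau\in K$, and these have the root $y_P$. So $\Phi_{a,b}[y_P]$ has infinitely many distinct linear factors, and is zero. In particular $\Phi_{a,b}\neq\Phi_{a',b'}$. A maximal chain from $(1,1)$ to $(d_x,d_y)$ thus gives $d_x+d_y-1$ distinct formulas.

(ii) Write $n:=d_x$, $m:=d_y$ and $N:=2mn$. It suffices to find $P,Q\in K[x,y]$ of degrees at most $(n,m)$, with $y_P$ defined and of order less than $N$, such that $\ord Q(x,y_P)=N$. Indeed, the roots $y_{P+\tau Q}$ are then defined for all but at most one $\tau$, and they agree with $y_P$ modulo $x^N$. They are pairwise distinct, because $Q(x,y_P)\neq0$. A formula of depth less than $N$ takes the same value at all of them, so it reconstructs only finitely many.

Take
\[
P=y-x^n+x^ny^m,\qquad Q=y^{m-1}(y-x^n).
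\]
Then $\eta:=y_P$ has order $n$, and $Q(x,\eta)=-x^n\eta^{2m-1}$ has order $2mn$. This proves (ii), and $\eta$ is normalized if $n=1$.

To obtain a normalized root when $n\geq2$ and $K$ is algebraically closed, consider
\[
\tilde P=P-\varepsilon x+\sum_{i<n,\ 2\leq j\leq m}u_{i,j}x^iy^j,\qquad
\tilde Q=Q+\sum_{i<n,\ j\leq m,\ (i,j)\neq(0,0)}v_{i,j}x^iy^j.
\]
The vanishing of the coefficients of $x,\ldots,x^{N-1}$ in $\tilde Q(x,y_{\tilde P})$ is a system of $N-1$ polynomial equations in $\varepsilon$ and in the $N-1$ unknowns $\ul u,\ul v$. The origin is a solution. There, the derivatives of $\tilde Q(x,y_{\tilde P})$ with respect to $v_{i,j}$ and $u_{i,j}$ are
\[
x^i\eta^j\qquad\text{and}\qquad-x^i\eta^j\,\frac{\partial_yQ(x,\eta)}{\partial_yP(x,\eta)}.
\]
The series $\partial_yP(x,\eta)$ is a unit, and $\partial_yQ(x,\eta)$ has order $n(m-1)$. So these derivatives have orders $i+nj$ and $i+n(j+m-1)$, which take each of the values $1,\ldots,N-1$ exactly once. The Jacobian matrix with respect to $(\ul u,\ul v)$ is therefore invertible. Near the origin the solutions form a smooth curve with local parameter $\varepsilon$. At a general point of this curve, $\varepsilon\neq0$ and the coefficient of $x^N$ is still nonzero. Since $y_{\tilde P}=\varepsilon x+\cdots$, this series and those which agree with it modulo $x^N$ are normalized.
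\end{proof}

We turn to prescribed supports.

\begin{theo}\label{theo:lower}
Let $K$ be algebraically closed. Denote by $\nu(\cS)$ the least size of a complete system with support in $\cS$, of any depth, for the normalized series of $\cA_{\cS}$.
\begin{enumerate}
\item[(i)] For every $s\geq4$, some support with $s$ elements satisfies $\nu(\cS)\geq s-2$.
\item[(ii)] For $1\leq a<d_x$, one has $\nu(\cS_{d_x,d_y})\geq(d_y+1)(B_{d_x}-B_a)-B_{d_x-a}+2$.
\end{enumerate}
\end{theo}

Suppose that $\cS$ contains $y$ and $x_r$. Let $\mathbb{A}$ be the set of $P\in K^{\cS}$ in which $y$ has coefficient $1$ and $x_r$ has a nonzero coefficient. It is open in an affine space of dimension $s-1$, and each $y_P$ is normalized. Let $\mathcal{R}$ be the closed subset of $\mathbb{A}$ where $\kappa(y_P)\geq2$.

\begin{lemma}\label{lem:krull}
Suppose that infinitely many $P\in\mathbb{A}$ have the same root $y_P=y_*$, and that $\mathcal{R}$ has dimension at most $d$ at each of them. Then $\nu(\cS)\geq s-d$.
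\end{lemma}
\begin{proof}
Take a complete system of size $\nu$. Let $\Lambda_0$ be the set of its formulas which are zero at $y_*$, so that $|\Lambda_0|\leq\nu-1$. Among the given polynomials, choose $P_*$ proportional to none of the $\Phi[y_*]$, $\Phi\notin\Lambda_0$. On an open neighbourhood $U$ of $P_*$, the polynomials $P$ and $\Phi[y_P]$ remain linearly independent for each $\Phi\notin\Lambda_0$.

Let $V$ be the set of $P\in U$ such that the coefficient of $y$ in $\Phi[y_P]$ vanishes for all $\Phi\in\Lambda_0$. It contains $P_*$, and by Krull's theorem its dimension at $P_*$ is at least $s-1-|\Lambda_0|\geq s-\nu$. For $P\in V$, no formula of the system gives a nonzero scalar multiple of $P$ at $y_P$. Yet one of them reconstructs $y_P$. So $V\subseteq\mathcal{R}$, and $s-\nu\leq d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:lower}]
(i) Take $\cS=\{y,y^2,x_r,x_ry\}\cup\{x_1^k\mid1\leq k\leq s-4\}$. The elements of $\mathbb{A}$ are the polynomials
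\[
P=y+\alpha y^2+G(x_1)+x_r(\gamma+\beta y),\qquad\gamma\neq0,\quad G(0)=0,\quad\deg G\leq s-4.
\]
Suppose that $G\neq0$ or $\beta\neq\alpha\gamma$. Then $\gamma+\beta y$ and $y+\alpha y^2+G$ are coprime, so $P$ is irreducible. Any vanishing polynomial of $y_P$ in $K^{\cS}$ is thus a multiple $TP$. The terms involving $x_r$ show that $T\in K[y]$. If $T$ were not constant, the shape of $\cS$ would force $\alpha=\beta=0$ and $G=0$, which is excluded. So $\mathcal{R}$ lies in the surface $G=0$, $\beta=\alpha\gamma$. We apply Lemma \ref{lem:krull} to the polynomials $(1+\tau y)(y-x_r)$, with $d=2$.

(ii) Let $g\in K[y]$ have degree $d_y$, with $g(0)=0$ and $g'(0)=1$. The polynomials
\[
P_1=g(y)-x_r+x_1^a,\qquad T_\tau=1+\tau x_1+x_r^{d_x-a}\quad(\tau\neq0)
\]
are irreducible, of degrees $(a,d_y)$ and $(d_x-a,0)$. The products $T_\tau P_1$ lie in $\mathbb{A}$ and have the same root.

Near $T_\tau P_1$ all polynomials have degrees exactly $(d_x,d_y)$, so those in $\mathcal{R}$ are reducible. For $(a',b')\neq(0,0),(d_x,d_y)$, consider the set of products of two polynomials of degrees at most $(a',b')$ and $(d_x-a',d_y-b')$. It is closed, being the cone over the image of a product of projective spaces. By unique factorization, it contains $T_\tau P_1$ only if these two pairs are $(a,d_y)$ and $(d_x-a,0)$. So near $T_\tau P_1$, every element of $\mathcal{R}$ is a product $TP'$ with $T\in K[\ux]$ of degree $d_x-a$ and $P'$ of degrees $(a,d_y)$. As the coefficient of $y$ in $TP'$ is $1$, we may take $T(\ul0)=1$. Then $P'$ has no constant term and its coefficient of $y$ is $1$. Lemma \ref{lem:krull} applies with
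\[
d=(B_{d_x-a}-1)+\bigl((d_y+1)B_a-2\bigr),\qquad s=(d_y+1)B_{d_x}-1.\qedhere
\]
\end{proof}

\begin{remark}\label{rem:ratio}
Let $\cS=\cS_{d_x,d_y}$ with $d_x\geq2$. Theorem \ref{theo:support}(i) and the choice $a=1$ give
\[
1>\frac{\nu(\cS)}{s}\geq1-\frac{r+1}{B_{d_x}}-\frac{d_x}{(d_x+r)(d_y+1)}.
\]
The two fractions on the right are at most $\frac12,\frac14$ for $d_x=2$, at most $\frac3{10},\frac3{10}$ for $d_x=3$, and at most $\frac15,\frac12$ for $d_x\geq4$. So $\nu(\cS)\geq s/4$ in all cases. Moreover $\nu(\cS)\sim s$ when $r\to\infty$ with $d_x$ fixed, and when $d_x,d_y\to\infty$.
\end{remark}

\section{Puiseux series and rational parametrization of the coefficients.}\label{sec:coro}
In this section $K$ has characteristic zero. Let $\mathcal{L}_r:=\bigcup_pK((x_r^{1/p}))\cdots((x_1^{1/p}))$ be the field of iterated Puiseux series. For such series, a formula involves finitely many $C_{\un}$ with $\un\in\mathbb{Q}^r$. In \cite{HM19} the reduction to power series depends on the series. Since we need no normalization, a single change of variables serves for all of them.

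\begin{coro}
Let $K$ be algebraically closed. Consider the nonconstant elements of $\mathcal{L}_r$ which are roots of a nonzero polynomial of degrees at most $(d_x,d_y)$. The least size of a complete system for them is exactly $d_x+d_y-1$. They also have a complete system of at most $(d_y+1)B_{d_x}-1$ formulas of degrees at most $(d_x,d_y)$ in $(\ux,y)$.
\end{coro}
\begin{proof}
Set $q:=2d_xd_y$, $v_k:=x_k/x_{k+1}^q$ for $k<r$, and $v_r:=x_r$. The exponent of $v_l$ in $\ux^{\ui}$ is $\sum_{k\leq l}i_kq^{l-k}$. By comparison of expansions in base $q$, a nonzero polynomial in $\ux$ of degree less than $q$ is its lexicographically least monomial times a unit of $K[[\ul v]]$.

Let $P$ be an irreducible polynomial vanishing at one of our series $y_0$, of degrees $(a,b)$. We have $a,b\geq1$. The previous observation applies to its leading coefficient $A$ in $y$ and to its discriminant. So $Ay_0$ is a root of a monic polynomial of degree $b$ over $K[[\ul v]]$ whose discriminant is a monomial times a unit. By the Abhyankar--Jung theorem \cite{PR}, such a polynomial splits over $K[[\ul v^{1/p'}]]\subset\mathcal{L}_r$ for some $p'$. Multiplying the $v_k^{1/p'}$ by $p'$-th roots of unity permutes the $b$ roots, so the $d_y!$-th power of this substitution fixes them. Hence $Ay_0\in K[[\ul u]]$, where $u_k:=v_k^{1/d_y!}$.

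Set $\mu:=u_r(x_1\cdots x_r)^{d_x}$. Then $\mu y_0$ is a nonzero element of $K[[\ul u]]$ without constant term. The map $Q\mapsto\mu^{d_y}Q(\ux,y/\mu)$ sends the $(d_y+1)B_{d_x}$ monomials of degrees at most $(d_x,d_y)$ bijectively onto a support in the variables $(\ul u,y)$, which does not depend on $y_0$. Theorem \ref{theo:support}(i) gives the second statement.

Label the columns of the Wilczynski matrix of this support by the original monomials. By (\ref{equ:ker}), its kernel at $y_0$ consists of the multiples of $P$ of degrees at most $(d_x,d_y)$. Let $J$ be the set of columns of degrees at most $(a',b')$. Define $D_{a',b'}$ as the sum of the minors with columns $J$, and $W_{a',b'}$ as the sum of the $[I|J]$, after multiplying the terms of each sum by distinct powers of $x_1$. Then (\ref{equ:D}) and (\ref{equ:W}) hold, so (\ref{equ:Phi}) is a complete system of size $d_x+d_y-1$. The lower bound is Theorem \ref{theo:sharp}(i).
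\end{proof}

In \cite[Corollary 5.11]{HM19}, the coefficients $c_{\ul p}$ of high order are written as universal fractions in the first ones. The denominator is $\Omega^{M_2(|\ul p|-2d_xd_y-1)}$, where $M_2=2(d_y(2d_xd_y+1)+d_x+1)^{r-1}$, and the bound on $\deg\Omega$ grows like $\binom{d_x+r}{r}$. Both dependences on $r$ can be removed.

\begin{coro}
Let $N=2d_xd_y$. There are finitely many families $\bigl(\Omega,(\Psi_{\ul p})_{|\ul p|>N}\bigr)$ of polynomials in $\Z[\ul C]$, with $\deg\Omega<\frac12d_y(d_y+1)\binom{d_x+3}{3}$, such that every $y_0\in\cA_{d_x,d_y}$ satisfies, for one of them, $\Omega[y_0]\neq0$ and
\[
c_{\ul p}=\frac{\Psi_{\ul p}[y_0]}{\Omega[y_0]^{2|\ul p|-N}}\qquad\text{for all }|\ul p|>N.
\]
\end{coro}
\begin{proof}
By Lemma \ref{lem:lift}, the minimal polynomial of $y_0$ is $P=\Phi[y_0]$ for some $\Phi\in\bigcup\cE_{a,b}$. By Lemma \ref{lem:res}, $\partial_yP(\ux,y_0)$ has order $e<N$. Let $\omega$ be its initial form, and choose $\ul\xi\in\{0,\ldots,N\}^r$ with $\omega_0:=\omega(\ul\xi)\neq0$. There are finitely many triples $(\Phi,e,\ul\xi)$. Call a scalar \emph{universal} if it is the value at $y_0$ of an element of $\Z[\ul C]$ depending only on this triple. For instance $\omega_0=\Omega[y_0]$, where $\Omega$ is the coefficient of $t^e$ in $\partial_y\Phi\bigl(t\ul\xi,Y(t\ul\xi)\bigr)$. The degree of $\Omega$ is less than the weight of $\Phi$.

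Let $z$ be the truncation of $y_0$ at order $N$, and write $y_0(t\ux)=z(t\ux)+t^Nu$ with $u\in tK[\ux][[t]]$. Expand $P(t\ux,z(t\ux)+t^Nu)=0$ in powers of $u$. The coefficient of $u$ is $t^{N+e}\omega(\ux)$ modulo $t^{N+e+1}$. Those of the higher powers are divisible by $t^{2N}$, hence by $t^{N+e+1}$. Since $t$ divides $u$, the term free of $u$ is also divisible by $t^{N+e+1}$. So
\[
\omega(\ux)\,u=t\,G(t,\ux,u),
\]
where the polynomial $G$ has universal coefficients. Substituting $t=\omega_0\tau$, $\ux=\ul\xi+\omega_0\ul w$ and dividing by $\omega_0$, we get
\[
(1+h(\ul w))\,u=\tau\,G(\omega_0\tau,\ul\xi+\omega_0\ul w,u),
\]
where $h$ has universal coefficients and $h(\ul0)=0$. Solving recursively shows that all the coefficients of $u$ as a series in $(\tau,\ul w)$ are universal. That of $\tau^{k-N}\ul w^{\ua}$ is $\omega_0^{k-N+|\ua|}$ times the coefficient of $(\ux-\ul\xi)^{\ua}$ in $\sum_{|\ul p|=k}c_{\ul p}\ux^{\ul p}$. Only $|\ua|\leq k$ occurs, so $\omega_0^{2k-N}c_{\ul p}$ is universal for $|\ul p|=k$.
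\end{proof}

\end{document}
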